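\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[bookmarks=false]{hyperref}

\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\SL}{SL}
\newcommand{\Gm}{{\mathbb{G}_m}}
\newcommand{\GmT}{{\mathbb{G}_m^{00}}}
\newcommand{\CC}{{\mathfrak{C}}}
\newcommand{\Qp}{{\mathbb{Q}_p}}
\newcommand{\SextX}[2]{S_{ext,#1}(#2)}
\newcommand{\QM}[4]{\begin{pmatrix} {#1} & {#2} \\ {#3} & {#4} \end{pmatrix}}
\newcommand{\QMs}[4]{\left(\begin{smallmatrix} {#1} & {#2} \\ {#3} & {#4} \end{smallmatrix}\right)}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title{Topological dynamics of $\SL_2$ over definable fields}
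\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Jagiella's theorem that $\SL_2(K)$ is a counterexample to the Ellis group conjecture for every infinite NIP field $K$ with $\GmT \neq \Gm$. The proof rests on one matrix identity and a limit argument, and it shows that the Ellis group is non-trivial whether or not the theory has NIP. For NIP fields, we also recover from the same identity the known epimorphism from the Ellis group onto $\Gm/\GmT$.
\end{abstract}

\maketitle

\section*{Introduction}

This paper concerns the Ellis group of $\SL_2$ over a field interpreted in a first-order structure. If $G$ is a group definable in a structure $M$, then $G(M)$ acts on the space $\SextX{G}{M}$ of external types, and the Ellis group of this flow maps onto $G/G^{00}$. Newelski's \emph{Ellis group conjecture} \cite{New} predicted that the two groups are isomorphic in tame theories, such as those with NIP.

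Chernikov and Simon \cite{CS} confirmed the prediction for definably amenable NIP groups. It fails for $\SL_2$ over $\mathbb{R}$ \cite{GPP}, over $\Qp$ \cite{PPY} and over $\mathbb{C}((t))$ \cite{Kirk}. Ellis groups have since been computed for split reductive $p$-adic groups \cite{BY}, and for all groups definable in $\Qp$ or in an o-minimal expansion of $\mathbb{R}$ \cite{YZ}. These computations depend on the particular field. Jagiella \cite{Jag} proved a result that applies to every infinite NIP field: the conjecture fails for $\SL_2$ as soon as the multiplicative group $\Gm$ differs from its type-definable connected component $\GmT$. We reprove it in the following form, where components are taken over $M$.

\begin{theorem}\label{thm:main}
Let $K$ be an infinite field interpreted in a structure $M$, and suppose that $\GmT \neq \Gm$. Then the Ellis group of the universal definable flow of $\SL_2$ over $M$ is non-trivial, while $\SL_2^{00} = \SL_2$. In particular, if $\Th(M)$ has NIP, then $\SL_2(K)$ is a counterexample to the Ellis group conjecture.
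\end{theorem}

The proof in \cite{Jag} passes to the Shelah expansion of $M$ and uses the theory of f-generic types to obtain an additively invariant type. Zariski dimension and the flow on the projective line then give an almost periodic type of $\SL_2$ with an additively invariant Gaussian coordinate. Finally, a diagonal matrix is placed between two copies of this type, and one coordinate of the product is read modulo $\GmT$.

We keep Jagiella's idea of combining additive invariance with diagonal matrices and reading a coordinate modulo $\GmT$. Our observation is that the invariance need not be established beforehand: \emph{if the Ellis group is trivial, then the required invariance follows from the commutativity of addition}. This step adapts the classical argument that minimal proximal flows of abelian groups are trivial (see \cite[Chapter II]{Gla}). It removes the need for the Shelah expansion, f-generics, Zariski dimension and the matrix decomposition, and with them the need for NIP.

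Section 1 recalls the standard facts that we use, and Section 2 proves Theorem \ref{thm:main}. Section 3 is a supplement on which the theorem does not depend. It shows that under NIP the same computation also gives Jagiella's quantitative refinement.

\section{Preliminaries}

Fix a structure $M$ and a monster model $\CC \succ M$. Replacing $M$ by $M^{eq}$, we treat interpretable sets as definable. In this section $G$ is an $M$-definable group, identified with $G(\CC)$. We make no assumption on $\Th(M)$.

\subsection{Definable topological dynamics}
A subset of $G(M)$ is \emph{externally definable} if it is the intersection of $G(M)$ with a $\CC$-definable set. The \emph{universal definable flow} $S = \SextX{G}{M}$ is the Stone space of the Boolean algebra of these sets, with $G(M)$ acting by left translation. We identify $G(M)$ with the dense set of principal ultrafilters. Restriction gives a continuous $G(M)$-equivariant map $S \to S_G(M)$, and we write $A \models p$ when $A$ realizes the restriction of $p \in S$. A \emph{minimal subflow} is a minimal non-empty closed invariant subset of $S$; one exists by compactness.

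\begin{fact}[\cite{New}; see also \cite{Gla}]\label{fact:ellis}
There is an associative operation $*$ on $S$ such that:
\begin{enumerate}[(i)]
\item $g * q = gq$ for $g \in G(M)$ and $q \in S$, and $p \mapsto p * q$ is continuous for each $q \in S$.
\item If $I$ is a minimal subflow, then $S * I \subseteq I$, and for each $p \in I$ the set $p * I$ is a group containing $p$. Up to isomorphism, this group is independent of $I$ and $p$.
\end{enumerate}
\end{fact}

The group in (ii) is the \emph{Ellis group} of $S$. If it is trivial, then $p * I = \{p\}$, that is, $p * q = p$ for all $p, q \in I$.

\subsection{Connected components}
We write $G^{00}$ for the smallest subgroup of $G$ of bounded index that is type-definable over $M$. Under NIP it does not depend on $M$, and so it is the usual type-definable connected component.

\begin{fact}[see \cite{Gis}, \cite{Pil}]\label{fact:quotient}
The subgroup $G^{00}$ is normal, and $G/G^{00}$ is a compact Hausdorff group in the logic topology. The coset $gG^{00}$ depends only on $\tp(g/M)$, and the resulting surjection $S_G(M) \to G/G^{00}$ is continuous.
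\end{fact}

Since realized types are dense in $S_G(M)$, the image of $G(M)$ is dense in $G/G^{00}$.

\section{Fields and the action of $\SL_2$}

Fix an infinite field definable in $M$. We write $K$ for its set of $M$-points and $\Gm$ for its multiplicative group in $\CC$. Let $\chi \colon \Gm \to C = \Gm/\GmT$ be the quotient map, so that $\chi(K^\times)$ is dense in $C$. From now on $S = \SextX{\SL_2}{M}$, and $I \subseteq S$ is a minimal subflow.

\subsection{Row vectors}
For $x \in K$ and $t \in K^\times$, put
\[
u_x = \QM{1}{x}{0}{1}, \qquad h_t = \QM{t}{0}{0}{t^{-1}}.
\]

\begin{definition}
For $s \in K$ and $q \in S$, take $A \models q$ and set
\[
F(s,q) = \chi\bigl(\text{the first non-zero entry of the row vector } (1,s)A\bigr) \in C.
\]
\end{definition}

The row is non-zero because $A$ is invertible, and its first non-zero entry is an $M$-definable function of $A$. By Fact \ref{fact:quotient}, the map $F(s,-) \colon S \to C$ is therefore well defined and continuous for each $s \in K$.

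\begin{lemma}\label{lem:rows}
Let $q \in S$, $s, x \in K$ and $t \in K^\times$, and let $g = \QMs{a}{b}{c}{d} \in \SL_2(K)$ with $a \neq 0$. Then $F(0,g) = \chi(a)$, and
\begin{align}
F(0, gq) &= F(0,g)\, F(b/a, q), \label{eq:g}\\
F(s, u_x q) &= F(s+x, q), \label{eq:u}\\
F(s, h_t q) &= \chi(t)\, F(s/t^2, q). \label{eq:h}
\end{align}
\end{lemma}

\begin{proof}
The first assertion is the definition. For the others, multiply the identities
\[
(1,0)g = a(1,b/a), \qquad (1,s)u_x = (1,s+x), \qquad (1,s)h_t = t(1,s/t^2)
\]
on the right by $A \models q$.
\end{proof}

\subsection{The Ellis group}
We can now prove the main result.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Over an infinite field, every proper normal subgroup of $\SL_2$ is contained in $\{\pm 1\}$ \cite[Chapter XIII, \S 8]{Lang}. As $\SL_2^{00}$ is normal of bounded index, it equals $\SL_2$.

Suppose that the Ellis group is trivial, so that $p * q = p$ for all $p, q \in I$. We show that $C$ is trivial. Choose $p \in I$ whose realizations have non-zero upper left entry; if a given $p \in I$ fails this, take $\QMs{0}{1}{-1}{0}p$ instead. This condition is open, so $p$ is the limit of a net $g_i = \QMs{a_i}{b_i}{c_i}{d_i} \in \SL_2(K)$ with $a_i \neq 0$. Put $s_i = b_i/a_i$. By \eqref{eq:g} and continuity, for \emph{every} $q \in I$ we have
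\begin{equation}\label{eq:limit}
F(s_i,q) = F(0,g_i)^{-1} F(0,g_i q) \longrightarrow F(0,p)^{-1} F(0,p * q) = 1.
\end{equation}

Let $r \in I$ be a cluster point of the net $(u_{s_i}p)_i$. For each $s \in K$, applying \eqref{eq:u} twice and then \eqref{eq:limit} with $q = u_s p$ gives
\[
F(s, u_{s_i}p) = F(s+s_i, p) = F(s_i, u_s p) \longrightarrow 1.
\]
Hence $F(s,r) = 1$ for all $s \in K$.

Now let $t \in K^\times$. By \eqref{eq:h}, $F(s_i, h_t r) = \chi(t)$ for all $i$. So \eqref{eq:limit} with $q = h_t r$ gives $\chi(t) = 1$. Since $\chi(K^\times)$ is dense in the Hausdorff group $C$, we conclude that $C$ is trivial, contrary to $\GmT \neq \Gm$.
\end{proof}

\begin{example}
If the $n$-th powers form a proper subgroup of finite index in $K^\times$ for some $n$, then $\GmT \neq \Gm$. Taking $n = 2$ covers $\mathbb{R}$, $\Qp$ and $\mathbb{C}((t))$, with any additional structure. It also covers pseudofinite fields of characteristic different from $2$, which have the independence property.
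\end{example}

\section{NIP fields}

We keep the notation of Section 2 and assume from now on that $\Th(M)$ has NIP. In \cite{Jag} the non-triviality of the Ellis group is deduced from the bound $|C|$ on its cardinality from below. The following sharper statement is also due to Jagiella, as reported in \cite{BY} and \cite{YZ}.

\begin{proposition}\label{prop:onto}
The Ellis group of $S$ admits an epimorphism onto $\Gm/\GmT$.
\end{proposition}

Here we follow the plan of \cite{Jag} more closely, in that we first find an additively invariant type. The rest follows from Lemma \ref{lem:rows}.

\subsection{The additive group}
We use the packing theorem for families of finite VC-dimension.

\begin{fact}[\cite{Dud}, \cite{Hau}]\label{fact:vc}
Let $\mu$ be a finitely additive probability measure on all subsets of a set, and let $\mathcal{F}$ be a family of subsets of finite VC-dimension. Then $\mathcal{F}$ is totally bounded in the pseudometric $\rho(Y,Z) = \mu(Y \mathbin{\triangle} Z)$.
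\end{fact}

The cited papers bound the size of an $\varepsilon$-separated family on a probability space in terms of $\varepsilon$ and the VC-dimension alone. Applying that bound to the atoms of each finite subfamily gives the form above.

The next lemma is obtained in \cite{Jag} from f-generic types. We give a direct proof. It combines total boundedness, used for NIP groups in \cite{HPP}, with a conjugation argument in the style of von Neumann and Wigner \cite{vNW}.

\begin{lemma}\label{lem:fixed}
There is $p_0 \in S$ such that $u_x p_0 = p_0$ for all $x \in K$.
\end{lemma}

\begin{proof}
The affine group of $K$ is solvable, hence amenable, so it preserves a finitely additive probability measure $\mu$ on all subsets of $K$. Let $X \subseteq K$ be externally definable. We claim that $\rho(X+x,X) = 0$ for every $x \in K^\times$.

By NIP, the family $\mathcal{F} = \{tX + y : t \in K^\times,\ y \in K\}$ has finite VC-dimension. Given $\varepsilon > 0$, choose $Y_1, \ldots, Y_k \in \mathcal{F}$ such that each member of $\mathcal{F}$ is at distance less than $\varepsilon$ from one of them. Colour $y \in K$ by recording, for each $j$, a set $Y_l$ at distance less than $\varepsilon$ from $Y_j + y$. As $K$ is infinite, two distinct elements have the same colour. Their difference $z \neq 0$ satisfies $\rho(Y_j + z, Y_j) < 2\varepsilon$ for all $j$, and hence $\rho(Y+z,Y) < 4\varepsilon$ for all $Y \in \mathcal{F}$. With $t = z/x$ we get
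\[
\rho(X+x,X) = \rho(tX+z,tX) < 4\varepsilon,
\]
which proves the claim.

Take an ultrafilter $\mathcal{U}$ on $K$ containing all sets of measure $1$. By the claim, $X \in \mathcal{U}$ if and only if $X + x \in \mathcal{U}$, for all externally definable $X \subseteq K$ and all $x \in K$. Preimages of externally definable sets under $s \mapsto u_s$ are externally definable, so $p_0 = \lim_{s \to \mathcal{U}} u_s$ is as required.
\end{proof}

\subsection{The epimorphism}
It is given by the map $\pi = F(0,-)$.

\begin{proof}[Proof of Proposition \ref{prop:onto}]
Let $R$ be the closed set of those $q \in I$ that are fixed by every $u_x$. By associativity, $p_0 * I \subseteq R$, so $R$ is non-empty, and likewise $p * I \subseteq R$ for each $p \in R$. Each $h_t$ normalizes $\{u_x : x \in K\}$, so $h_t R = R$.

For $q \in R$, \eqref{eq:u} gives $F(s,q) = \pi(q)$ for all $s \in K$. Hence, by \eqref{eq:g},
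\begin{equation}\label{eq:mult}
\pi(gq) = \pi(g)\pi(q)
\end{equation}
whenever $q \in R$ and $g \in \SL_2(K)$ has non-zero upper left entry. Every $p \in R$ is a limit of such $g$. Indeed, $p = u_1 p$, and the upper left entries of an invertible matrix $A$ and of $u_1 A$ cannot both vanish. Passing to the limit in \eqref{eq:mult}, we obtain $\pi(p * q) = \pi(p)\pi(q)$ for all $p, q \in R$.

Taking $g = h_t$ in \eqref{eq:mult} shows that the non-empty compact set $\pi(R)$ is invariant under the dense subgroup $\chi(K^\times)$. Thus $\pi(R) = C$. Now fix $p \in R$. Then $\pi$ is a homomorphism on the Ellis group $p * I \subseteq R$, and its image contains $\pi(p * R) = \pi(p)C = C$.
\end{proof}

\end{document}
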